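\documentclass[a4paper,10pt]{article}
\usepackage[top=3cm, bottom=2cm, left=3cm, right=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Ninfty}{\mathbb{N}_\infty}
\newcommand{\Succ}{\mathsf{S}}
\newcommand{\Div}{\mathsf{Div}}
\newcommand{\LPO}{\mathsf{LPO}}
\newcommand{\WLPO}{\mathsf{WLPO}}
\newcommand{\HODR}{\mathrm{HOD}(\mathbb{R})}

\begin{document}

\title{Division by two lies strictly between WLPO and LPO}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
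We show in intuitionistic set theory that the law ``$2\times X\cong 2\times Y$ implies $X\cong Y$'' is strictly stronger than the weak limited principle of omniscience and strictly weaker than the limited principle of omniscience. Its restriction to weakly countable sets is equivalent to the former. The divisor matters: division by three, or even by all odd numbers, does not imply division by two. The lower bound is obtained by searching the one-point compactification of $\bbN$, as Pradic and Brown did for the Cantor-Bernstein theorem.
\end{abstract}

\emph{Division by $n$} is the cancellation law $\Div_n$ of cardinal arithmetic: any two sets $X$ and $Y$ with $n\times X\cong n\times Y$ satisfy $X\cong Y$. It is a theorem of ZF, due to Bernstein for $n=2$ and to Lindenbaum and Tarski in general~\cite{Ber05,Tar49}. The usual proofs make no choices, but they inspect infinite paths in a graph and branch on what they find. The case $n=3$ is famously harder than the case $n=2$~\cite{DC06}.

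Swan~\cite{Swa18} built toposes in which $\Div_2$ fails, so some classical reasoning is unavoidable. His theorem does not say how much. The natural yardsticks are the \emph{limited principle of omniscience} $\LPO$ and its weak form $\WLPO$. This note places division with respect to both.

\begin{maintheorem}
Over intuitionistic set theory, the following hold.
\begin{enumerate}
\item[(i)] For every $n\ge 2$ we have $\LPO\Rightarrow\Div_n\Rightarrow\WLPO$, and $\WLPO$ is equivalent to the restriction of $\Div_n$ to weakly countable sets.
\item[(ii)] The laws $\Div_n$, taken all together, do not imply $\LPO$.
\item[(iii)] The laws $\Div_n$ for odd $n$, taken all together, do not imply $\Div_2$. In particular, $\WLPO$ does not imply $\Div_2$.
\end{enumerate}
\end{maintheorem}

The lower bound uses the idea by which Pradic and Brown~\cite{PB19} derived excluded middle from the Cantor-Bernstein theorem. The one-point compactification $\Ninfty$ of $\bbN$ is infinite, so it can serve as a Hilbert hotel. By a theorem of Escard\'o~\cite{Esc13} it can also be searched, so one can extract information from a bijection about which nothing is known. Our hotel exchanges a party of $n$ guests for a block that may or may not be a single point. If it could take in one guest alone, a search would settle the status of the block.

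Section~\ref{sec:graph} introduces the graph behind a division problem and gives two ways of dividing. Section~\ref{sec:reverse} contains the reversal and can be read on its own. Section~\ref{sec:models} describes models in which $\Div_n$ becomes a question about definable bijections in ZF, and Section~\ref{sec:odd} answers that question in a model where odd and even divisors behave differently.

\subparagraph*{Foundational and notational preliminaries}
Sections~\ref{sec:graph} and~\ref{sec:reverse} take place in IZF, without countable choice. Sections~\ref{sec:models} and~\ref{sec:odd} use ZFC as a metatheory, and the non-implications assume that ZF is consistent.

We identify $n$ with $\{0,\dots,n-1\}$ and call a set \emph{finite} if it is in bijection with some $n\in\bbN$. A statement $p$ is \emph{decidable} if $p\vee\neg p$. For every $\alpha\in2^\bbN$, $\LPO$ asserts that $\exists k.\,\alpha(k)=0$ is decidable, and $\WLPO$ that $\forall k.\,\alpha(k)=1$ is. A set $Z$ is \emph{weakly countable} if there is a family $(z_k)_{k\in D}$ in $Z$, indexed by a decidable $D\subseteq\bbN$, such that
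\[\forall z\in Z.\ \neg\neg\,\exists k\in D.\ z=z_k.\]
Such sets are closed under images, binary sums and binary products.

\subparagraph*{Related works}
The closest result is Swan's~\cite{Swa18}. It also counts modulo two along monotone binary sequences, but it relies on equivariance and continuity and derives no classical principle from division. We know of no published reversal. Mimram and Oleon~\cite{MO22} formalized division by two in homotopy type theory with classical logic, and then discussed the role of omniscience in a talk~\cite{MO23}. As we recall it, the talk derives $\Div_2$ from $\LPO$ and conjectures the converse. Item (ii) refutes that converse over IZF; none of our proofs depends on the talk.

The pattern of Section~\ref{sec:reverse}, an object that absorbs two copies of another but not one, comes from the Boolean algebras of Kinoshita and Hanf~\cite{Kin53,Han57}. Kripke models whose terminal nodes are ultrapowers were used by Hendtlass and Lubarsky~\cite{HL16} to separate omniscience principles; see also Passmann's blended models~\cite{Pas19}. The graph-theoretic input to Section~\ref{sec:odd} is due to Laczkovich~\cite{Lac88}, to Bowen, Conley and Weilacher~\cite{BCW24} and to Kun~\cite{Kun21}.

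\section{Dividing along a graph}
\label{sec:graph}

A bijection $f:n\times X\to n\times Y$ can be drawn as an $n$-regular bipartite multigraph on $Z=X+Y$, with one edge between $x$ and $y$ for each equation $f(i,x)=(j,y)$. For such an edge we write $x\cdot i=y$, $\lambda_i(x)=j$, $y\cdot j=x$ and $\lambda_j(y)=i$. If $s:Z\to2$ records the side of a vertex, then
\begin{equation}\label{eq:laws}
s(z\cdot i)\ne s(z),\qquad (z\cdot i)\cdot\lambda_i(z)=z,\qquad \lambda_{\lambda_i(z)}(z\cdot i)=i.
\end{equation}
Conversely, operations satisfying~\eqref{eq:laws} determine such a bijection.

\begin{definition}
An \emph{$n$-graph} is a set $Z$ with operations satisfying~\eqref{eq:laws}. A \emph{matching} of $Z$ is a map $m:Z\to n$ such that $m(z\cdot m(z))=\lambda_{m(z)}(z)$ for all $z\in Z$.
\end{definition}

A matching solves the division problem, since $z\mapsto z\cdot m(z)$ is then an involution exchanging $X$ and $Y$.

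It is enough to look for matchings of a single graph. Let $n^*$ be the set of finite words over $n$. The set $C=(2\times n^n)^{n^*}$ carries operations of the above kind: $s(t)$ and the $\lambda_i(t)$ are read off the value of $t$ at the empty word, and $(t\cdot i)(u)=t(iu)$. Let $T_n$ be the closed set of those $t\in C$ such that~\eqref{eq:laws} holds at every $t\cdot u$. It is an $n$-graph, and for any $n$-graph $Z$ the map
\[\tau:Z\to T_n,\qquad \tau(z)(u)=\big(s(z\cdot u),\,(\lambda_i(z\cdot u))_{i<n}\big)\]
commutes with the operations. So if $m$ is a matching of $T_n$, then $m\circ\tau$ is a matching of $Z$.

\begin{proposition}\label{prop:wlpo}
Assume $\WLPO$ and let $n\ge1$. Every weakly countable $n$-graph has a matching. Hence $\Div_n$ holds for weakly countable sets.
\end{proposition}
\begin{proof}
Let $(z_k)_{k\in D}$ witness weak countability. After adding all $z_k\cdot u$ and reindexing, we may assume that the family is closed under the operations. Put $t_k=\tau(z_k)$. By $\WLPO$, equality in $T_n$ is decidable. Call $\mu\in n^l$ \emph{consistent} if, for all $j,k\in D$ below $l$,
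\[t_k=t_j\ \Rightarrow\ \mu(k)=\mu(j)\qquad\text{and}\qquad t_k=t_j\cdot\mu(j)\ \Rightarrow\ \mu(k)=\lambda_{\mu(j)}(t_j).\]
There are consistent sequences of every length $l$. Indeed, the edges at the vertices $t_j$, for $j\in D$ below $l$, form a finite bipartite multigraph of degree at most $n$. By K\H{o}nig's theorem it has a proper edge colouring with $n$ colours, and any colour class selects one edge at each $t_j$.

By $\WLPO$, it is decidable whether $\mu$ has consistent extensions of all greater lengths. If it has, so has one of its $n$ immediate extensions: this conclusion is decidable, and its double negation follows by taking the maximum of $n$ bounds. Always selecting the least such extension gives $\mu:\bbN\to n$ with consistent initial segments.

For $z\in Z$ and $i<n$, the statement $\forall k\in D.\,(t_k=\tau(z)\Rightarrow\mu(k)=i)$ is decidable by $\WLPO$. When $z$ is some $z_k$, exactly one $i$ satisfies it. As this last property is decidable, it holds for every $z$; let $m(z)$ be that $i$. The equation defining a matching is also decidable and holds at each $z_k$, so it holds everywhere.
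\end{proof}

For arbitrary sets we use a procedure of Doyle and Qiu~\cite{DQ15}. We only have to check that $\LPO$ suffices to run it. Call an injection \emph{complemented} if its image is decidable.

\begin{proposition}\label{prop:lpo}
$\LPO$ implies $\Div_n$ for every $n\ge1$.
\end{proposition}
\begin{proof}
We first turn a complemented injection $(n+1)\times X\to(n+1)\times Y$ into a complemented injection $n\times X\to n\times Y$. Call the elements of its domain \emph{slots}, those of its codomain \emph{cards}, and the cards $(n,y)$ \emph{trumps}. Alternate the following operations, each performed for all $x$ at once.
\begin{itemize}
\item[(A)] If the slot $(n,x)$ holds no trump but some slot $(i,x)$ does, swap the contents of $(n,x)$ and of the first such slot.
\item[(B)] If $(n,x)$ holds a trump $(n,y)$, and $i<n$ is least such that $(i,x)$ also holds a trump, swap the latter trump with the card $(i,y)$, whether or not that card is in a slot.
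\end{itemize}
Different $x$ swap disjoint pairs of cards, and we can decide whether a given card is moved. So each operation yields another complemented injection.

A trump in $(n,x)$ never moves again. Thus that slot changes at most once, and (A) acts at most once on $x$. A card which $x$ fetches through (B) never moves again either. Any other change to a slot $(i,x)$ replaces a non-trump by a trump. So every slot changes at most four times, and by $\LPO$ it is eventually constant.

The limit is an injection. It has no trump in a slot $(i,x)$ with $i<n$, as (A) or (B) would otherwise still act on $x$. A card is in its image exactly when, from some stage on, it is in a slot and is not moved. Two applications of $\LPO$ decide this. We can therefore restrict the limit to $n\times X$.

By induction, $n\times X\cong n\times Y$ gives complemented injections $f:X\to Y$ and $g:Y\to X$. From a point of $X+Y$, take preimages for as long as they exist. By $\LPO$ we can decide whether this process stops in $Y$. Send $x$ to $g^{-1}(x)$ if it does and to $f(x)$ otherwise. The inverse sends $y$ to $g(y)$ or to $f^{-1}(y)$ according to the same test.
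\end{proof}

\section{Reversing division}
\label{sec:reverse}

Fix $n\ge2$. If a set $A$ satisfies $n+A\cong A$, then $n\times(1+A)\cong n\times A$, and $\Div_n$ gives a bijection $1+A\cong A$. We want to choose $A$ so that any such bijection is informative.

Let $\Ninfty$ be the set of non-increasing binary sequences, ordered pointwise. Write $\underline k$ for the sequence with exactly $k$ ones, $\infty$ for the constant sequence $1$, and $\Succ x$ for $x$ with a $1$ put in front. An element that differs from every $\underline k$ equals $\infty$, by induction on its digits. So $\Ninfty$ is weakly countable, and an equation or inequality in $\Ninfty$ may be checked on the elements $\underline k$ and $\infty$ alone. By taking running minima, $\WLPO$ amounts to the decidability of $a=\infty$ for all $a\in\Ninfty$.

A set is \emph{omniscient} if every decidable predicate on it either has a witness or holds nowhere. Omniscience passes to images and to finite sums.

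\begin{theorem}[Escard\'o~{\cite[Corollary 3.6]{Esc13}}]\label{thm:escardo}
The set $\Ninfty$ is omniscient.
\end{theorem}

Fix $a\in\Ninfty$, and let $Q$ be the quotient of $n$ that identifies $i$ and $j$ when $i=j$ or $a=\infty$. So $Q$ is a singleton if $a=\infty$, and has $n$ elements if $a\neq\infty$. The following lemma isolates the search.

\begin{lemma}\label{lem:search}
Let $P$ be an omniscient set which is finite whenever $a=\underline l$ for some $l$. If
\[1+P+\bbN\times Q\ \cong\ P+\bbN\times Q,\]
then $a=\infty$ or $a\ne\infty$.
\end{lemma}
\begin{proof}
Write $P'=1+P$ and let $h:P'+\bbN\times Q\to P+\bbN\times Q$ be a bijection. Say that $h$ \emph{splits} a block $\{k\}\times Q$ if it sends one of its elements into $P$ and another into $\bbN\times Q$. This is decidable, because $Q$ is an image of $n$. Define splitting by $h^{-1}$ in the same way, with $P'$ in place of $P$.

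Some block is split by $h$ exactly when there is $p\in P$ such that $h^{-1}(p)$ lies in a split block. The latter is a decidable property of $p$, so omniscience decides whether $h$ splits a block. Searching $P'$ does the same for $h^{-1}$. There are two cases.
\begin{itemize}
\item If a block is split, then $Q$ has two distinct elements and $a\ne\infty$.
\item If no block is split, we show that $a=\infty$. Suppose that $a=\underline l$, so that $P$ is finite and every block has $n$ elements. Let
\[U=\{p\in P\mid h^{-1}(p)\in\bbN\times Q\},\qquad U'=\{p\in P'\mid h(p)\in\bbN\times Q\}.\]
These sets are finite and in bijection with unions of blocks, so $n$ divides their sizes. But $h$ restricts to a bijection $P'\setminus U'\to P\setminus U$. Hence $|P|+1\equiv|P|\pmod n$, which is absurd.\qedhere
\end{itemize}
\end{proof}

It remains to find such a $P$ that can trade $n$ points for a copy of $Q$. One might try the two alternating rows
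\[
\begin{array}{ccccccccc}
Q&+&n&+&Q&+&n&+&\cdots\\
n&+&Q&+&n&+&Q&+&\cdots
\end{array}
\]
They are isomorphic, by swapping neighbours, and deleting the first term of either gives the other. However, a row indexed by $\bbN$ is neither finite nor known to be omniscient. We therefore index it by $\Ninfty$ and cut it off at $a$. If a last term is left without a neighbour, then $a$ is finite, and in that case $Q$ and $n$ are the same.

\begin{definition}
For $b\in\Ninfty$, let $I_b=\{x\in\Ninfty\mid x\le b\}$. For $e\in2$, let $P_b^e$ be the quotient of $I_b\times n$ that identifies $(x,i)$ and $(y,j)$ when $x=y$ and
\[i=j\quad\vee\quad\big(b=\infty\ \wedge\ \exists k.\ x=\underline{2k+e}\big).\]
\end{definition}

\begin{lemma}\label{lem:hotel}
The set $P=P_a^0$ is omniscient and weakly countable, it is finite whenever $a=\underline l$, and $n+P\cong Q+P$.
\end{lemma}
\begin{proof}
The map $x\mapsto\min(x,a)$ sends $\Ninfty$ onto $I_a$. So $P$ is an image of $\Ninfty\times n$, which gives the first two claims by Theorem~\ref{thm:escardo}. If $a=\underline l$, then $P\cong(l+1)\times n$.

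Define $\sigma:\Ninfty\to\Ninfty$ by $\sigma(x)(2k+1)=x(2k+1)$ and
\[\sigma(x)(2k)=1\quad\Longleftrightarrow\quad x(2k+1)=1\ \vee\ x=\underline{2k}.\]
It exchanges $\underline{2k}$ with $\underline{2k+1}$ and fixes $\infty$. For any $b$, the map $x\mapsto\min(\sigma(x),b)$ is an involution of $I_b$, as one checks when $x$ and $b$ are of the form $\underline k$ or $\infty$. If $b=\infty$ it equals $\sigma$, so it induces a bijection $P_b^0\cong P_b^1$.

Next, $I_{\Succ a}$ is the disjoint union of $\{\underline0\}$ and $\Succ(I_a)$. Since $\Succ$ reverses parity and $\Succ a=\infty$ is equivalent to $a=\infty$, we have $P^0_{\Succ a}\cong Q+P_a^1$ and $P^1_{\Succ a}\cong n+P_a^0$. Altogether,
\[n+P_a^0\ \cong\ P^1_{\Succ a}\ \cong\ P^0_{\Succ a}\ \cong\ Q+P_a^1\ \cong\ Q+P_a^0.\qedhere\]
\end{proof}

\begin{theorem}\label{thm:reverse}
For $n\ge2$, $\Div_n$ restricted to weakly countable sets implies $\WLPO$.
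\end{theorem}
\begin{proof}
Given $a\in\Ninfty$, take $P$ from Lemma~\ref{lem:hotel} and put $A=P+\bbN\times Q$. Then $A$ and $1+A$ are weakly countable, and $n+A\cong Q+A\cong A$. So $n\times(1+A)\cong n\times A$, and division gives $1+A\cong A$. Lemma~\ref{lem:search} now decides whether $a=\infty$.
\end{proof}

\section{Dividing without $\LPO$}
\label{sec:models}

The limit taken in Proposition~\ref{prop:lpo} may move a point arbitrarily far in the graph, whereas a matching moves it by one step. We now describe models that are sensitive to exactly this difference.

\begin{definition}
\emph{Bounded division by $n$} is the statement that, for some $l\in\bbN$, every $n$-graph $X+Y$ admits a bijection $h:X\to Y$ with $h(x)$ at distance at most $l$ from $x$ for all $x$.
\end{definition}

Work in a universe $V$ of ZFC. Let $W$ be a definable inner model of ZF, and fix a nonprincipal ultrafilter on $\bbN$. Let $M$ be the ultrapower of $W$ formed from all sequences in $V$, with classes $[w_k]$ represented by Scott's trick. \L o\'s's theorem holds, since $V$ satisfies choice. For $m\in M$, the collection $|m|$ of elements of $m$ in the sense of $M$ is a set. Every set of elements of $M$ is included in some $|m|$: take a constant sequence whose value is a large enough level of $W$.

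The Kripke model $K(W)$ has two nodes. The top node is $M$. The \emph{root sets} are generated inductively as the pairs $x=(x^\circ,\bar x)$ where $\bar x\in M$ and $x^\circ$ is a set of root sets $y$ with $\bar y\in|\bar x|$. At the root, equality is identity and the elements of $x$ are those of $x^\circ$. The transition map is $x\mapsto\bar x$.

\begin{lemma}\label{lem:izf}
The root of $K(W)$ forces IZF and $\WLPO$, but not $\LPO$.
\end{lemma}
\begin{proof}
The top node satisfies ZF, so we only check the root. Extensionality holds because the two nodes determine $x^\circ$ and $\bar x$. Pairs and unions are formed in each component. For power set and separation, take
\[\big(\{y\mid y^\circ\subseteq x^\circ,\ M\models\bar y\subseteq\bar x\},\ \mathcal P^M(\bar x)\big)\qquad\text{and}\qquad\big(\{y\in x^\circ\mid{}\Vdash\varphi(y)\},\ \{y\in\bar x\mid\varphi(y)\}^M\big).\]
For collection, collect a set $B$ of root witnesses in $V$ and a set $b$ of top witnesses in $M$. Enlarge $b$ until $|b|$ contains $\bar y$ for all $y\in B$, and take $(B,b)$. Set induction holds at the top by foundation in $M$, and then at the root by induction on root sets. The set of natural numbers consists of the standard numerals at the root, and is $\bbN^M$ at the top.

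The root forces $\neg\varphi\vee\neg\neg\varphi$ for every $\varphi$, according to its truth value in $M$. This gives $\WLPO$. Finally, let $\nu\in\bbN^M$ be nonstandard. Consider the sequence that is constantly $1$ at the root and whose first $0$ at the top is at $\nu$. The root forces neither that it has a zero nor that it has none.
\end{proof}

For a root set $x$, define the \emph{weight} of $m\in|\bar x|$ to be the cardinality of $\{y\in x^\circ\mid\bar y=m\}$.

\begin{lemma}\label{lem:weights}
The root forces $x\cong y$ if and only if some bijection $\bar x\to\bar y$ in $M$ preserves weights. Moreover, for $A\in M$, any assignment of cardinals to the elements of $|A|$ is realized by the weights of a root set, up to a bijection in $M$.
\end{lemma}
\begin{proof}
A bijection at the root consists of a bijection $\bar x\to\bar y$ in $M$ and a bijection $x^\circ\to y^\circ$ lying over it. By choice in $V$, the second exists exactly when the first preserves weights.

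Over each nonstandard $\nu\in\bbN^M$ there are root sets of rank at least $\alpha$, for every ordinal $\alpha$. This follows by induction on $\alpha$, using root sets over $\nu-1$ as elements. So there is a proper class of root sets over $\nu$. Take $\bar x=A\times\{\nu\}$. For each $m\in|A|$, put into $x^\circ$ the required number of root ordered pairs $\langle(\emptyset,m),y\rangle$ with $\bar y=\nu$.
\end{proof}

\begin{theorem}\label{thm:transfer}
For $n\ge1$, the root of $K(W)$ forces $\Div_n$ if and only if $W$ satisfies bounded division by $n$.
\end{theorem}
\begin{proof}
Note that the weight of $(i,m)$ in $n\times x$ is the weight of $m$ in $x$. So a bijection $n\times\bar x\to n\times\bar y$ preserves weights exactly when adjacent vertices of its graph have equal weights.

Suppose that $W$ satisfies bounded division with bound $l$. Then so does $M$, and $\Div_n$ holds at the top. If the root forces $n\times x\cong n\times y$, we get an $n$-graph in $M$ whose adjacent vertices have equal weights. In $M$ there is a bijection $\bar x\to\bar y$ moving each point by at most $l$ steps. As $l$ is standard, it preserves weights, so the root forces $x\cong y$.

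Suppose instead that bounded division fails in $W$. For each $k$, choose an $n$-graph $X_k+Y_k$ in $W$ for which the bound $k$ cannot be achieved. These give an $n$-graph $X+Y$ in $M$. Partition $|X|+|Y|$ into classes, two vertices being in the same class when a path of standard length joins them. Assign distinct cardinals to the classes, and realize them as the weights of root sets $x$ and $y$. By Lemma~\ref{lem:weights}, the root forces $n\times x\cong n\times y$.

If it also forced $x\cong y$, some bijection $h=[h_k]:X\to Y$ would keep every vertex in its class. For almost all $k$, the map $h_k$ is a bijection $X_k\to Y_k$, so we can choose $u_k\in X_k$ with no path of length at most $k$ to $h_k(u_k)$. Then no path of standard length joins $[u_k]$ to $h([u_k])$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:notlpo}
The root of $K(V)$ forces $\forall n\ge1.\ \Div_n$, but not $\LPO$.
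\end{corollary}
\begin{proof}
Each connected component of an $n$-graph is countable, so it has a matching by Proposition~\ref{prop:wlpo}. The axiom of choice assembles these, so $V$ satisfies bounded division by every $n\geq 1$ with $l=1$. The same is then true in $M$, including for nonstandard $n$. Apply Theorem~\ref{thm:transfer} and Lemma~\ref{lem:izf}.
\end{proof}

\section{Dividing by three but not by two}
\label{sec:odd}

We now need an inner model with bounded division by odd numbers only. Let $V=L[G]$ be obtained by adding $\omega_1$ Cohen reals to $L$. Let $W=\HODR$ be the class of sets hereditarily definable from ordinals and a real, which is an inner model of ZF. We use standard facts about Cohen forcing and Borel sets from~\cite{Jec03,Kec95}. A set of vertices is \emph{invariant} if it is a union of connected components.

\begin{theorem}[Bowen, Conley and Weilacher~{\cite[Theorem 1.1]{BCW24}}]\label{thm:bcw}
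Let $n$ be odd, and consider an $n$-regular bipartite Borel graph on a standard Borel space. For every Polish topology generating the Borel sets, the graph has a Borel perfect matching off an invariant meager Borel set.
\end{theorem}

This also applies to the multigraph $T_n$. To see it, replace each edge $xy$ by a copy of $K_{n,n}$ minus an edge $uv$, together with new edges $xu$ and $vy$, and extend the topology so that $T_n$ is clopen. The new graph is simple, bipartite and $n$-regular. By counting the two sides of the copy, a perfect matching uses both of $xu$ and $vy$ or neither, so it induces a matching of the original graph.

\begin{proposition}\label{prop:odd}
In $W$, every $n$-graph with $n$ odd has a matching.
\end{proposition}
\begin{proof}
It suffices to treat $T_n$, which is the same in $W$ and in $V$. Call a pair of Borel codes in $L$ \emph{good} if it describes an invariant set $B\subseteq T_n$ and a matching of $B$. This is a $\Pi^1_1$ property, so it is absolute between $L$ and $V$.

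We claim that every $t\in T_n$ lies in the set $B$ of a good pair. If $t\in L$, its component is countable in $L$, and Proposition~\ref{prop:wlpo} applied in $L$ gives such a pair.

Otherwise, $t$ lies in an extension of $L$ by one Cohen real. Nontrivial intermediate extensions are again Cohen extensions, so $L[t]=L[c]$ for a Cohen real $c\in2^\bbN$ over $L$. There are Borel maps $g:2^\bbN\to T_n$ and $g':T_n\to2^\bbN$, coded in $L$, with $g(c)=t$ and $g'(t)=c$. Working in $L$, remove a meager set from $\{u\mid g'(g(u))=u\}$ to obtain a $G_\delta$ set $D$. As $c$ avoids all meager Borel sets coded in $L$, it belongs to $D$ as interpreted in $V$.

The map $g$ is injective on $D$, so $g(D)$ is Borel. Hence, in $L$, there is a Polish topology on $T_n$ with the same Borel sets in which $g(D)$ is clopen and $g:D\to g(D)$ is a homeomorphism. Theorem~\ref{thm:bcw}, applied in $L$, gives a good pair whose set $B$ is comeager for this topology. Then $D\setminus g^{-1}(B)$ is meager, so it does not contain $c$. Thus $t\in B$, which proves the claim.

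Now define $m(t)$ using the first good pair, in the well-ordering of $L$, whose set contains $t$. By invariance, the same pair is used throughout the component of $t$, so $m$ is a matching. It is definable from $n$ and its elements are coded by reals, so it belongs to $W$.
\end{proof}

To refute bounded division, we convert a bijection into a flow.

\begin{lemma}\label{lem:flow}
Let $X+Y$ be an acyclic $n$-graph and $h:X\to Y$ a bijection moving points a bounded distance. There is a bounded integer-valued function $\varphi$ on the edges, definable from these data, whose values on the edges at each vertex add up to $1$.
\end{lemma}
\begin{proof}
Consider the paths from $x$ to $h(x)$, for $x\in X$. Let $\varphi(e)$ be the number that cross $e$ from $X$ to $Y$, minus the number that cross it in the other direction. Both numbers are bounded, because degrees and path lengths are. Exactly one path starts at each vertex of $X$, exactly one ends at each vertex of $Y$, and a path passing through a vertex contributes $0$ to the sum there.
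\end{proof}

The next graph is a $2$-adic version of Laczkovich's example~\cite{Lac88}.

\begin{proposition}\label{prop:two}
Bounded division by $2$ fails in $W$.
\end{proposition}
\begin{proof}
Let $E$ be the set of $2$-adic integers that are not in $\bbZ$, and put
\[X=\{\{e,-e\}\mid e\in E\},\qquad Y=\{\{e,1-e\}\mid e\in E\}.\]
Ordering each pair lexicographically gives bijections $2\times X\cong E\cong2\times Y$ in $W$, and so a $2$-graph with edge set $E$. The edges in the component of $e$ are the $\pm e+k$ for $k\in\bbZ$. There are infinitely many, so every component is a two-way infinite path.

If bounded division held, Lemma~\ref{lem:flow} would give $\varphi:E\to\bbZ$ in $W$ with
\[\varphi(e)+\varphi(-e)=1=\varphi(e)+\varphi(1-e).\]
It follows that $\varphi(e+1)=\varphi(e)$ and $\varphi(-e)\ne\varphi(e)$ for all $e\in E$.

The function $\varphi$ is definable from ordinals and a real in $V_0=L[G{\restriction}\alpha]$, for some countable $\alpha$. Write $V=V_0[c][H]$, where $c$ is a Cohen generic $2$-adic integer over $V_0$ and $H$ adds the remaining Cohen reals. The forcing for $H$ is weakly homogeneous, so the value $\varphi(c)$ is forced over $V_0$ by a condition on $c$ alone, say its residue modulo $2^k$. Choose $j\in\bbZ$ with $j\equiv2c\pmod{2^k}$. Then $c'=j-c$ is Cohen generic over $V_0$, has the same residue as $c$, and satisfies $V=V_0[c'][H]$. Hence $\varphi(c)=\varphi(c')=\varphi(-c)$, a contradiction.
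\end{proof}

All the pieces are now in place.

\begin{proof}[Proof of the Main Theorem]
Item (i) combines Propositions~\ref{prop:wlpo} and~\ref{prop:lpo} with Theorem~\ref{thm:reverse}. Item (ii) is Corollary~\ref{cor:notlpo}. For (iii), use $K(W)$ with $W$ as in this section. By Proposition~\ref{prop:odd} and \L o\'s's theorem, the top node satisfies $\Div_n$ for all odd $n$, standard or not. By Theorem~\ref{thm:transfer}, the root forces it for all standard odd $n$. So the root forces $\Div_n$ for all odd $n$ as a single sentence. It does not force $\Div_2$, by Proposition~\ref{prop:two} and Theorem~\ref{thm:transfer}, although it forces $\WLPO$ by Lemma~\ref{lem:izf}.
\end{proof}

Since $\Div_{mn}$ is equivalent to $\Div_m\wedge\Div_n$, it follows that $\WLPO$ implies $\Div_n$ for no even $n\geq 2$. Replacing category by measure covers the odd divisors too, at the price of a stronger consistency hypothesis.

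\begin{corollary}
If ZFC with an inaccessible cardinal is consistent, then $\WLPO$ implies $\Div_n$ over IZF for no $n\ge2$.
\end{corollary}
\begin{proof}
Let $V$ be the L\'evy collapse of an inaccessible, and $W=\HODR$. In $V$, every set of reals definable from ordinals and a real is Lebesgue measurable~\cite{Sol70}. By the isomorphism theorem for measures, the same holds for any Borel probability measure on a Polish space.

Kun~\cite[Theorem 1.2]{Kun21} constructs an $n$-regular, measure-preserving Borel graph on a probability space, acyclic and measurably bipartite almost everywhere, on which every integrable antisymmetric circulation vanishes almost everywhere. Discard an invariant null set and label the edges at each vertex using a Borel linear order. This gives an acyclic $n$-graph in $W$. If $W$ had bounded division by $n$, Lemma~\ref{lem:flow} would give a measurable $\varphi$. Then $\varphi-1/n$, directed from $X$ to $Y$, would be a bounded circulation that vanishes nowhere. So $K(W)$ is the required model, by Theorem~\ref{thm:transfer} and Lemma~\ref{lem:izf}.
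\end{proof}

We have not determined whether $\Div_2$ implies $\Div_3$, nor whether distinct odd primes give equivalent laws. By Theorem~\ref{thm:transfer}, an inner model separating the corresponding bounded division statements would separate the laws themselves.

\end{document}
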